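\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cc}{\bm c}
\newcommand{\bsigma}{{\bm\sigma}}
\newcommand{\bmu}{{\bm\mu}}
\newcommand{\btau}{{\bm\tau}}
\newcommand{\D}{\mathbf L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\R}{\mathbb R}
\newcommand{\IIo}{\mathring{I\!I}}
\newcommand{\Sc}{\mathit{Sc}}
\newcommand{\ext}{{\rm d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ob}{Ob}

\begin{document}

\title[Holographic formul\ae\ at every contact angle]{Holographic Formul\ae\ at Every Contact Angle and the Anomaly Polynomial of a Hypersurface with Boundary}
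\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arias, Gover and Waldron gave holographic formul\ae\ for the volume and area anomalies determined by a minimal hypersurface in a singular Yamabe space of dimension $d$. We extend these formul\ae\ to every possible constant mean curvature. The constant mean curvature hypersurfaces with a given boundary turn out to form a linear pencil, to critical order, and all their anomalies are generated by one polynomial of degree at most $d-2$. Its first two coefficients give the two known anomalies. For an umbilic conformal infinity and $d\geq4$, its last coefficient gives the singular Yamabe energy of the boundary. Its gradient is the obstruction to smoothness of the hypersurfaces. We prove that all $d-1$ coefficients are linearly independent conformal invariants, and that exactly $\lfloor d/2\rfloor$ remain independent on Euclidean domains.
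\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Branson's $Q$-curvature \cite{B} integrates to a conformal invariant on a closed manifold of even dimension. When there is a boundary, invariance is restored by a transgression $T$, found in dimension four by Chang and Qing \cite{CQ}. Extrinsic versions of $Q$, whose integrals are higher Willmore energies, come from two holographic constructions. One renormalizes the area of a minimal submanifold \cite{GrW,GR,CGK}. The other renormalizes the volume of a singular Yamabe metric \cite{G,GWvol,JO,CMY}. Both apply to hypersurfaces, and they give different answers \cite{CGK}.

Arias, Gover and Waldron \cite{AGW}, building on \cite{GWb}, used both constructions to treat a hypersurface with boundary. Their main theorem gives, in every dimension, a holographic formula for the pair $(Q,T)$ whose integral is the anomaly of the volume enclosed by a minimal hypersurface. We extend this theorem from mean curvature zero to the whole range of possible constant mean curvatures. The resulting family of invariants contains both kinds of Willmore energy, and we determine its size exactly.

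The data are embeddings
$$\Lambda\hookrightarrow\Sigma\hookrightarrow(M,\cc)\,,$$
where $(M,\cc)$ is a conformal manifold of dimension $d\geq3$, $\Sigma$ is a hypersurface with a chosen side, and $\Lambda$ is the boundary of a smooth compact domain $\widetilde\Sigma\subset\Sigma$. By \cite{ACF,GW15} there is a \emph{unit defining density} $\bsigma$ for $\Sigma$, positive on the chosen side and unique modulo $\cO(\bsigma^{d+1})$. This means that the metric $g^o=\bm g/\bsigma^2$, where $\bm g$ is the conformal metric, obeys
\begin{equation}\label{SY}
\Sc^{g^o}=-d(d-1)+\cO(\bsigma^d)\,.
\end{equation}
Let $\Xi\subset\{\bsigma\geq0\}$ be a smooth hypersurface meeting $\Sigma$ transversally along $\Lambda$, and let $D$ be the region near $\Sigma$ enclosed by $\widetilde\Sigma$ and $\Xi$. A \emph{regulator} is a positive density $\btau$ of weight one. We cut $D$ and $\Xi$ off at $\bsigma/\btau=\varepsilon$ and expand their $g^o$-volume and $g^o$-area as $\varepsilon\to0$. The coefficients $\cV$ and $\cA$ of $\log\varepsilon$ are the \emph{volume} and \emph{area anomalies}. They do not depend on $\btau$ \cite[Theorem 2.2]{GWb}.

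Let $H$ be the mean curvature of $\Xi$ for $g^o$. Along $\Lambda$ it is the cosine of the contact angle, so its possible constant values are those in $(-1,1)$. We say that $\Xi$ is \emph{asymptotically CMC of slope $t\in\R$} if
\begin{equation}\label{CMC}
H=h+\cO(\bsigma^{d-1})\,,\qquad h:=\frac t{\sqrt{1+t^2}}\,.
\end{equation}
The case $t=0$ of our first theorem is \cite[Theorems 1.1 and 1.2]{AGW}.

\begin{theorem}\label{main}
For each $t\in\R$ there is an asymptotically CMC hypersurface of slope $t$, unique modulo $\cO(\bsigma^d)$. Its anomalies are determined by $t$ and the conformal embeddings. For any regulator,
\begin{align*}
\cV(t)&=\frac{(-1)^{d-1}}{(d-1)!}\Big[\frac1{(d-2)!}\int_{\widetilde\Sigma}\bm Q+\frac1{(d-3)!}\int_\Lambda\bm T_t\Big]\,,\\
\cA(t)&=\frac{(-1)^{d-2}\sqrt{1+t^2}}{(d-2)!\,(d-3)!}\int_\Lambda\bm Q_t\,,
\end{align*}
where $\bm Q=\D^{d-1}\log\btau|_\Sigma$, $\ \bm Q_t=\D_\Xi^{d-2}\log\btau|_\Lambda$, and
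$$
\bm T_t=\Big(\sqrt{1+t^2}\,\sum_{j=0}^{d-3}\D_\Xi^j\,\D'\,\D^{d-3-j}+t\sum_{j=0}^{d-2}\D_\Xi^j\,\D^{d-2-j}\Big)\log\btau\,\Big|_\Lambda\,.
$$
These curvatures depend only on $t$, the embeddings and $\btau|_\Sigma$. Under $\btau\mapsto e^f\btau$ they change by conformally invariant linear differential operators applied to $f|_\Sigma$.

Moreover, $\bm T_t$ and $\bm Q_t$ are polynomials in $t$, of degrees at most $d-1$ and $d-2$. Their constant terms are the curvatures of \cite{AGW}. Their coefficients of $t^{d-1}$ and $t^{d-2}$, respectively, are equal. When $\Sigma$ is umbilic, this common coefficient is the singular Yamabe extrinsic $Q$-curvature of $\Lambda\hookrightarrow\Sigma$.
\end{theorem}

Here $\D$ and $\D_\Xi$ are Laplace--Robin operators on $M$ and $\Xi$, and $\D'$ is a Robin operator across $\Xi$. They are defined in Section~\ref{ops}. The dependence on $t$ is polynomial because a single smooth density solves all the problems \eqref{CMC} at once.

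\begin{theorem}\label{pencil}
Near $\Lambda$ there is a smooth density $\bmu$ of weight one, restricting on $\Sigma$ to a defining density for $\Lambda$ that is positive inside $\widetilde\Sigma$, such that for every $t\in\R$ the hypersurface
$$\Xi_t=\{\bmu=t\bsigma,\ \bsigma\geq0\}$$
is asymptotically CMC of slope $t$. It is unique up to terms vanishing to order $d$ along $\Lambda$. The obstruction density $\bm B(t)$, defined along $\Lambda$ by
$$(d-1)\sqrt{1+t^2}\,(H-h)=\bsigma^{d-1}\bm B(t)+\cO(\bsigma^d)\quad\text{on }\Xi_t\,,$$
is a polynomial in $t$ of degree at most $d-2$. The metric $\gamma=\bm g_\Sigma/\bmu^2$ inside $\widetilde\Sigma$ obeys
\begin{equation}\label{limit}
\Sc^\gamma-|\IIo_\Sigma|^2_\gamma=-(d-1)(d-2)+\cO(\bmu^{d-1})\,.
\end{equation}
\end{theorem}

In \eqref{limit}, $\IIo_\Sigma$ is the trace-free second fundamental form of $\Sigma$, taken in the scale $\gamma$. For umbilic $\Sigma$ the equation says that $\gamma$ is the singular Yamabe metric of $\Lambda\hookrightarrow\Sigma$. The next theorem collects all the anomalies into one object, which we call the \emph{anomaly polynomial}.

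\begin{theorem}\label{poly}
The function $F(t):=\sqrt{1+t^2}\,\cA(t)+(d-1)\,t\,\cV(t)$ is a polynomial $\sum_{k=0}^{d-2}F_kt^k$, and
\begin{equation}\label{generate}
(d-1)\,\cV(t)=(1+t^2)F'-tF\,,\qquad \cA(t)=\sqrt{1+t^2}\,(F-tF')\,.
\end{equation}
One has $F_0=\cA(0)$ and $F_1=(d-1)\cV(0)$, while $(3-d)F_{d-2}$ is the volume anomaly of $\gamma$. If $\Lambda$ moves within $\Sigma$ with inward normal speed $\varphi$, then
\begin{equation}\label{gradient}
\delta F(t)=-\int_\Lambda\bm B(t)\,\varphi\,.
\end{equation}
\end{theorem}

The constant term of \eqref{gradient} is the singular Yamabe counterpart of a theorem of Graham and Reichert \cite{GR}. The linear term gives the gradient with respect to $\Lambda$ of the volume anomaly of \cite{AGW}. Our last theorem shows that no coefficient of $F$ is redundant. It also settles the same question for domains $\widetilde\Sigma=\Omega$ in $\Sigma=\R^{d-1}\subset\R^d$, where $g^o$ is the hyperbolic metric.

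\begin{theorem}\label{sharp}
Fix $d\geq3$.
\begin{enumerate}
\item[(i)] As the embeddings vary, the anomaly polynomials span all real polynomials of degree at most $d-2$.
\item[(ii)] For a smooth compact domain $\Omega\subset\R^{d-1}$,
$$F(-t)=(-1)^dF(t)\,,\qquad F(i)=-(-i)^{d-2}\,|S^{d-2}|\,\chi(\Omega)\,.$$
The anomaly polynomials of these domains span all real polynomials of this parity and of degree at most $d-2$, a space of dimension $\lfloor d/2\rfloor$.
\end{enumerate}
\end{theorem}

Theorems~\ref{pencil} and \ref{poly} are proved in Sections~\ref{Sec:CMC} and \ref{Sec:anom}, Theorem~\ref{main} in Section~\ref{Sec:holo}, and Theorem~\ref{sharp} in Section~\ref{Sec:indep}. The construction also applies to submanifolds with boundary of any codimension; see Remark~\ref{codim}.

The closest earlier work at nonzero mean curvature is that of Miao, Chu and Guo \cite{MCG}. They proposed CMC hypersurfaces as duals of boundaries in conformal field theory, and computed the anomaly of the gravitational action for Einstein metrics with $d=4,5$. We compare with their results in Section~\ref{Sec:ex}. The boundary behavior of a single CMC hypersurface is studied in \cite{T,HW,PT}. Equation~\eqref{limit} is a boundary analog of the link found by Mazzeo and Pacard \cite{MP} between closed CMC hypersurfaces near infinity and metrics of constant scalar curvature. In place of the distributional calculus of \cite{AGW}, we use the approach of Fefferman and Graham \cite{FG} to $Q$-curvature, once on $M$ and once on $\Xi$.

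\subsection{Conventions}
We put $n=d-1=\dim\Sigma$ and $m=d-2=\dim\Lambda$. We fix a regulator, work in the scale $g=\bm g/\btau^2$, and write $x=\bsigma/\btau$, so that $g^o=g/x^2$. Laplacians are nonpositive. The symbol $\cO(x^k)$ means $x^k$ times a smooth function, and $[x^k]f$ is the Taylor coefficient of $x^k$ in $f$. As in \cite{AGW}, all constructions are asymptotic and take place in a collar of $\Sigma$.

The $g$-unit normal to $\Xi$ pointing into $D$ is $\hat m$. The $g^o$-unit normal is $\nu=x\hat m$, and
\begin{equation}\label{H}
nH=\dv_{g^o}\nu=x\dv_g\hat m-n\,\ext x(\hat m)\,.
\end{equation}

\section{Calculus in the Singular Scale}

\subsection{Obstructions}
We recall a standard recursion; compare \cite{FG,GZ,GW14}. Let $g_+$ be an asymptotically hyperbolic metric in dimension $p+1\geq2$. That is, for a boundary defining function $x$, the metric $x^2g_+$ is smooth up to the boundary and $|\ext\log x|_{g_+}=1$ there. With $\lambda_k=k(p-k)$, its Laplacian obeys
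\begin{equation}\label{indicial}
\Delta(x^kf)=-\lambda_kx^kf+\cO(x^{k+1})\,,\qquad\Delta\log x=-p+\cO(x)\,.
\end{equation}
Hence $\ell_k:=-\Delta-\lambda_k$ maps $\cO(x^k)$ to $\cO(x^{k+1})$.

\begin{lemma}\label{Ob}
If $f=\cO(x)$, there is $w=\cO(x)$ with $f-\Delta w=\cO(x^p)$. It is unique modulo $\cO(x^p)$, and $\Ob(f):=x^{-p}(f-\Delta w)|_{x=0}$ does not depend on $w$. If $f=\cO(x^k)$ with $1\leq k\leq p$, then
$$\Ob(f)=\frac{(-1)^{p-k}(k-1)!}{(p-1)!\,(p-k)!}\;x^{-p}\,\ell_{p-1}\cdots\ell_kf\,\Big|_{x=0}\,.$$
\end{lemma}

\begin{proof}
Existence and the formula follow by iterating $f=-\lambda_k^{-1}(\ell_kf+\Delta f)$. If $w=\cO(x)$ and $\Delta w=\cO(x^p)$, then \eqref{indicial} gives $w=\cO(x^p)$. Since $\lambda_p=0$, it follows that $\Delta w=\cO(x^{p+1})$.
\end{proof}

Put $q_0=-\log x$, $q_1=\Delta\log x+p$, and $q_{k+1}=\ell_kq_k$ for $k\geq1$. Then $q_k=\cO(x^k)$ for $k\geq1$. We call $x^{-p}q_p|_{x=0}$ the $Q$-curvature of $g_+$. Define
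\begin{equation}\label{U}
U=\sum_{k=0}^{p-1}c_kq_k\,,\qquad c_k=\frac{(-1)^{k-1}(p-1-k)!}{k!\,(p-1)!}\,.
\end{equation}
Because $\lambda_kc_k=-c_{k-1}$, the sum for $\Delta U$ telescopes, and
\begin{equation}\label{DU}
U=\log x+\cO(x)\,,\qquad\Delta U+p=\frac{(-1)^{p-1}}{(p-1)!^{\,2}}\,q_p\,.
\end{equation}
By the uniqueness in Lemma~\ref{Ob}, replacing $x$ by $x+\cO(x^2)$ changes $U$ by $\cO(x^p)$ and leaves the $Q$-curvature unchanged.

\subsection{Laplace--Robin operators}\label{ops}
Suppose that $H|_\Lambda=h$ is constant. By \eqref{H}, $\nu\log x=-h+\cO(x)$. Therefore $g^o|_\Xi/(1+t^2)$ is asymptotically hyperbolic. Let $\widehat\Delta$ be its Laplacian, and let $\Delta^o$ be that of $g^o$. If $\bm f$ is a density of weight $-k$, then $f=\bsigma^k\bm f$ is a function, and we define
\begin{align*}
\bsigma^{k+1}\D\bm f&=-\big(\Delta^o+k(n-k)\big)f\,,&\bsigma\D\log\btau&=\Delta^o\log x+n\,,\\
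\bsigma^{k+1}\D_\Xi\bm f&=-\big(\widehat\Delta+k(m-k)\big)f|_\Xi\,,&\bsigma\D_\Xi\log\btau&=\widehat\Delta\log x+m\,,\\
\bsigma^{k+1}\D'\bm f&=(m-k)(\nu+kh)f\,,&\bsigma\D'\log\btau&=-m(\nu\log x+h)\,.
\end{align*}
The last two lines hold along $\Xi$. Each operator lowers the weight by one and gives a density that is smooth up to $\Sigma$. Thus $\bm Q$ and $\bm Q_t$ are the $Q$-curvatures of $g^o$ and $g^o|_\Xi/(1+t^2)$.

\begin{remark}\label{compare}
Let $\Xi$ be asymptotically minimal. The operators $\D_{\bsigma}$, $\D^{\rm T}_{\bsigma}$ and $\D'_{\bmu}$ of \cite{AGW} are written in the scale $g^o$ by means of the formul\ae\ in \cite[Sections 2.4 and 5.2]{AGW}. They differ from the right hand sides above only by terms containing a factor $H$ or $\Sc^{g^o}+d(d-1)$. These factors are $\cO(x^{m+1})$ and $\cO(x^{n+1})$, and only the second occurs in $\D_{\bsigma}$. The curvatures are read off at order $x^m$ on $\Xi$ and $x^n$ on $M$. So $\bm Q$, $\bm Q_0$ and $\bm T_0$ agree pointwise with those of \cite{AGW}.
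\end{remark}

\subsection{Logarithmic coefficients}
Let $f$ be smooth apart from a pole of finite order at $x=0$. Write $R_D(f)$ and $R_\Xi(f)$ for the coefficients of $\log\varepsilon$ in the $g^o$-integrals of $f$ over $D\cap\{x>\varepsilon\}$ and $\Xi\cap\{x>\varepsilon\}$. Then $\cV=R_D(1)$ and $\cA=R_\Xi(1)$. For smooth $f$,
\begin{equation}\label{R}
R_D(x^nf)=-\int_{\widetilde\Sigma}f\,,\qquad R_\Xi(x^mf)=-\sqrt{1+t^2}\int_\Lambda f\,.
\end{equation}
The flux of a smooth vector field through $\{x=\varepsilon\}$ has a Laurent expansion in $\varepsilon$, with no logarithm. So the divergence theorem gives
\begin{equation}\label{Green}
R_\Xi(\dv_\Xi Y)=0\,,\qquad R_D(\Delta^oU)=-R_\Xi(\nu U)\,,
\end{equation}
for smooth vector fields $Y$ on $\Xi$ and for $U\in\log x+C^\infty$. Here $\dv_\Xi$ is the divergence of $g^o|_\Xi$.

\section{Constant Mean Curvature Hypersurfaces for Singular Metrics}\label{Sec:CMC}

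\subsection{A single hypersurface}
Let $z$ be the nearest point projection onto $\Lambda$. Let $y$ be a function vanishing on $\Lambda$ whose gradient there is the inward unit normal of $\Lambda\subset\widetilde\Sigma$. Then $(x,y,z)$ identifies a neighborhood of $\Lambda$ with an open subset of $\R^2\times\Lambda$, and $g=\ext x^2+\ext y^2+g_\Lambda$ at points of $\Lambda$. The hypersurface $\Xi$ is a graph $y=u(x,z)$ with $u(0,z)=0$, and $D$ is given by $y>u$.

\begin{lemma}\label{step}
Along $\Lambda$ one has $H=u_x/\sqrt{1+u_x^2}$. If $u=tx+\cO(x^2)$ and $k\geq2$, then replacing $u$ by $u+x^kw$ changes $nH$, as a function of $(x,z)$, by
$$k(d-k)(1+t^2)^{-3/2}x^{k-1}w+\cO(x^k)\,.$$
\end{lemma}

\begin{proof}
By \eqref{H}, $nH=-x\,a^{ij}u_{ij}+b$, where $a^{ij}$ and $b$ are smooth functions of $(x,z,u,\ext u)$. Where $x$, $u$ and $\partial_zu$ vanish, $a^{xx}=(1+u_x^2)^{-3/2}$ and $b=nu_x(1+u_x^2)^{-1/2}$. This gives the first claim. Modulo $\cO(x^k)$, only the change of $u_{xx}$ in the first term and that of $u_x$ in $b$ matter. They contribute $-k(k-1)$ and $nk$ times $(1+t^2)^{-3/2}x^{k-1}w$.
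\end{proof}

Applying the lemma for $k=2,\dots,n$ shows that \eqref{CMC} has a solution $u$, unique modulo $\cO(x^d)$. Its Taylor coefficients through order $n$ depend smoothly on any parameters in the data. The case $k=d$ shows that $\bm B(t)$ is well defined. Changing $x^2g^o$ by $\cO(x^d)$ changes $H$ by $\cO(x^d)$, so the ambiguity in $\bsigma$ affects neither these coefficients nor $\bm B(t)$.

\subsection{The pencil}
Let $\cI^k$ be the space of smooth functions vanishing to order $k$ along $\Lambda$. We will repeatedly use the following consequence of Taylor's theorem.

\begin{lemma}\label{Taylor}
For smooth $f$, the coefficient $[x^k]f(x,tx,z)$ is a polynomial in $t$ of degree at most $k$, whose coefficient of $t^k$ is $[y^k]f(0,y,z)$. Also, $f\in\cI^k$ if and only if $f(x,tx,z)=\cO(x^k)$ for all $t$.
\end{lemma}

We look for $y$ such that every leaf $\Xi_t=\{y=tx,\ x\geq0\}$ solves \eqref{CMC}. The equation for $y$ is in general singular along $\Lambda$, where the leaves meet. The singularity disappears if the two imaginary members $t=\pm i$ of the pencil are null. Accordingly, put
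$$\zeta=x+iy\,,\qquad r=|\zeta|\,,\qquad\omega=x\,\ext y-y\,\ext x\,,$$
extend $g$ complex bilinearly, and call $y$ \emph{isotropic} if $\langle\ext\zeta,\ext\zeta\rangle\in\zeta\,C^\infty$.

\begin{lemma}\label{iso}
Isotropic functions exist. If $y$ is isotropic and $G$ is smooth and real, then $y+r^2G$ is isotropic and gives the same ideal $r^2C^\infty$.
\end{lemma}

\begin{proof}
Suppose $\langle\ext\zeta,\ext\zeta\rangle\in\zeta C^\infty+\cI^{k-1}$, which holds for $k=2$. Modulo $\zeta C^\infty+\cI^k$ it then equals $c(z)\bar\zeta^{k-1}$. Add the real function $a\bar\zeta^k+\bar a\zeta^k$ to $y$, where $4ika=-c$. This does not change the ideal $\zeta C^\infty+\cI^k$. Since $\langle\ext\zeta,\ext\bar\zeta\rangle=2$ on $\Lambda$, it changes $\langle\ext\zeta,\ext\zeta\rangle$ by $4ika\bar\zeta^{k-1}$ modulo $\cI^k$, and so cancels the error.

Induction and Borel's lemma give $y$ for which the Taylor series of $\langle\ext\zeta,\ext\zeta\rangle$ in $(\zeta,\bar\zeta)$ is divisible by $\zeta$. By Borel's lemma again, this function is a smooth multiple of $\zeta$ plus a function that is flat along $\Lambda$. A flat function is also a smooth multiple of $\zeta$.

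Finally, replacing $y$ by $y+r^2G$ multiplies $\zeta$ by $1+i\bar\zeta G$, which does not vanish near $\Lambda$. This gives the second claim.
\end{proof}

Let $y$ be isotropic. From $\bar\zeta\,\ext\zeta=r\,\ext r+i\omega$ we obtain
\begin{align*}
|r\,\ext r|^2-|\omega|^2+2i\langle r\,\ext r,\omega\rangle&\in r^2\bar\zeta\,C^\infty\,,\\
|r\,\ext r|^2+|\omega|^2&=r^2\big(|\ext x|^2+|\ext y|^2\big)\,.
\end{align*}
Hence $|\omega|=re^\psi$ with $\psi$ smooth near $\Lambda$. The vector field $X:=e^{-\psi}\omega^\sharp$ and the function $X\log r$ are therefore smooth. On $\Sigma$ we have $|\ext x|=1$, so
\begin{equation}\label{onSigma}
\psi=0\,,\qquad X=-y\,\nabla x\qquad\text{along }\Sigma\,.
\end{equation}
On the leaf $\Xi_t$ we have $\omega=x(\ext y-t\,\ext x)$ and $r=x\sqrt{1+t^2}$. Thus $\hat m=X/r$ and $h=y/r$. By \eqref{H}, the mean curvatures of the leaves obey
\begin{equation}\label{E}
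\cE:=nr(H-h)=x\dv_gX-x\,X\log r-n\,Xx-ny\,.
\end{equation}
The right hand side is smooth in a full neighborhood of $\Lambda$. The scalar curvature condition enters through the next lemma.

\begin{lemma}\label{divisible}
One has $\cE=x^2G$ with $G$ smooth. On $\Sigma\cap\{y>0\}$, with $\gamma=g_\Sigma/y^2$,
$$2m\,y\,G=\Sc^\gamma+nm-|\IIo_\Sigma|^2_\gamma\,.$$
\end{lemma}

\begin{proof}
Near a point of $\Sigma$ with $y>0$, use the normal form of \cite{GL}:
$$g^o=s^{-2}(\ext s^2+\gamma_s)\,,\qquad\gamma_0=\gamma\,.$$
With $v=\frac12\tr(\gamma_s^{-1}\gamma_s')$, the scalar curvature is given by
$$\Sc^{g^o}+n(n+1)=2nsv+s^2\big(\Sc^{\gamma_s}-2v'-v^2-\tfrac14|\gamma_s'|^2\big)\,.$$
The left hand side is $\cO(s^3)$. At first order this gives $v|_{s=0}=0$, so that $\frac12\gamma_0'=\IIo_\Sigma$. At second order it gives $v=v_1s+\cO(s^2)$ with $2mv_1=|\IIo_\Sigma|_\gamma^2-\Sc^\gamma$.

The leaves are the level sets of $x/y=se^f$, where $f=\cO(s)$. The $g^o$-gradient of $\log s+f$ is $(1+sf_s)s\partial_s+s^2\nabla^{\gamma_s}f$. Hence $\nu=-s\partial_s+s^3Y$, where $Y$ is smooth and tangent to $\Sigma$. It follows that $nH=n-v_1s^2+\cO(s^3)$. Also $h=(1+x^2/y^2)^{-1/2}=1-\frac12s^2+\cO(s^3)$. Therefore
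$$\cE=\big(\tfrac n2-v_1\big)x^2/y+\cO(x^3)\,.$$
Replacing $y$ by $-y$ changes the sign of $\cE$, so $\cE=\cO(x^2)$ where $y<0$ as well. By continuity, $\cE$ and $\partial_x\cE$ vanish on all of $\Sigma$ near $\Lambda$. Both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pencil}]
Start with any isotropic $y$. Suppose that $\cE\in\cI^k$ with $2\leq k\leq n$. This holds for $k=2$ by Lemma~\ref{divisible}. Then $G\in\cI^{k-2}$, and
\begin{equation}\label{HG}
n\sqrt{1+t^2}\,(H-h)=x\,G(x,tx,z)\quad\text{on }\Xi_t\,.
\end{equation}
Replace $y$ by the isotropic function
\begin{equation}\label{improve}
y'=y+\frac{r^2G}{k(d-k)}\,.
\end{equation}
The new leaf $\{y'=tx\}$ is the graph
$$y=tx-\frac{(1+t^2)\,x^2\,G(x,tx,z)}{k(d-k)}+\cO(x^{k+1})\,.$$
By Lemma~\ref{step} and \eqref{HG}, it has $H-h=\cO(x^k)$. This holds for every $t$, and the new function $\cE$ is again smooth. So it lies in $\cI^{k+1}$, by Lemma~\ref{Taylor}.

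After the step $k=n$ we have $G\in\cI^m$. Set $\bmu=y\btau$. By \eqref{HG}, every leaf solves \eqref{CMC}, and $\bm B(t)=[x^m]G(x,tx,z)$ is a polynomial of degree at most $m$. Lemma~\ref{divisible} gives \eqref{limit}.

If $\tilde y\btau$ is another solution, then $\tilde y-tx$ vanishes on a graph $y=tx+\cO(x^d)$. Thus $(\tilde y-y)(x,tx,z)=\cO(x^d)$ for all $t$, and $\tilde y-y\in\cI^d$.
\end{proof}

\section{Volume and Area Anomalies}\label{Sec:anom}

Write $\ext V_g=\rho\,\ext x\,\ext y\,\ext V_{g_\Lambda}$. The anomalies of a graph $y=u(x,z)$ are
\begin{equation}\label{VA}
\cV=\cV_{u=0}+[x^n]\int_\Lambda\int_0^u\rho\,\ext y\,,\qquad
\cA=-[x^m]\int_\Lambda|\ext y-\ext u|_g\,\rho\,\Big|_{y=u}\,.
\end{equation}
These expressions involve $u$ and $x^2g^o$ only modulo $\cO(x^d)$. So $\cV(t)$ and $\cA(t)$ are determined by $t$ and the conformal embeddings.

\begin{lemma}\label{variation}
Consider a smooth family of graphs through an asymptotically CMC hypersurface of slope $t$, with velocity $\dot u$. The boundary is allowed to move. Then
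$$\sqrt{1+t^2}\,\dot\cA+nt\,\dot\cV=-\int_\Lambda\bm B(t)\,\dot u|_{x=0}\,.$$
\end{lemma}

\begin{proof}
The deformation field $\dot u\,\partial_y$ preserves $x$, and hence the cutoff. Write it as $\phi\,\nu+Y$, with $Y$ smooth and tangent to $\Xi$. Then
$$\phi=\frac{\dot u|_{x=0}}{x\sqrt{1+t^2}}+\cO(1)\,.$$
The area element varies at the rate $nH\phi+\dv_\Xi Y$. So $\dot\cA=R_\Xi(nH\phi)$ by \eqref{Green}, while $\dot\cV=-R_\Xi(\phi)$. Hence $\dot\cA+nh\dot\cV=R_\Xi\big(n(H-h)\phi\big)$. Now use \eqref{R} and the definition of $\bm B(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{poly}]
Take $y=\bmu/\btau$ as constructed above, so that $u=tx$. Since $|\ext y-t\,\ext x|=\sqrt{1+t^2}\,e^\psi$ on $\Xi_t$, Equation~\eqref{VA} becomes
\begin{align*}
\cV(t)&=\cV(0)+[x^n]\int_\Lambda\int_0^{tx}\rho\,\ext y\,,\\
\cA(t)&=-\sqrt{1+t^2}\;[x^m]\int_\Lambda(e^\psi\rho)(x,tx,z)\,.
\end{align*}
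By Lemma~\ref{Taylor}, $\cV$ and $\cA/\sqrt{1+t^2}$ are polynomials of degrees at most $n$ and $m$. So $F$ is a polynomial.

Apply Lemma~\ref{variation} to the pencil itself, for which $\dot u=x$. This gives $\sqrt{1+t^2}\,\cA'+nt\,\cV'=0$, and hence
\begin{equation}\label{Fprime}
F'=n\cV+h\cA\,.
\end{equation}
Solving this equation and the definition of $F$ for $\cV$ and $\cA$ gives \eqref{generate}. If $F$ has degree $k\geq2$, then $(1+t^2)F'-tF$ has degree exactly $k+1$. Since $\deg\cV\leq n$, we conclude that $\deg F\leq m$.

Setting $t=0$ in \eqref{generate} gives $F_0$ and $F_1$. The coefficient of $t^m$ in $F-tF'=\cA/\sqrt{1+t^2}$ is, by Lemma~\ref{Taylor} and \eqref{onSigma},
$$(1-m)F_m=-[y^m]\int_\Lambda\rho(0,y,z)\,.$$
This is the volume anomaly of $\gamma$, because $\ext V_\gamma=y^{-n}\rho(0,y,z)\,\ext y\,\ext V_{g_\Lambda}$. Finally, Lemma~\ref{variation} applied to a family of fixed slope gives \eqref{gradient}.
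\end{proof}

\section{Holographic Formul\ae}\label{Sec:holo}

\subsection{The anomalies}
In this section $U$, $q_k$ and $c_k$ refer to $g^o$, with $p=n$. The map $\Ob$ refers to $g^o|_\Xi/(1+t^2)$, with $p=m$.

\begin{proposition}\label{formula}
The two integral formul\ae\ of Theorem~\ref{main} hold for every $\Xi$ on which $H|_\Lambda=h$ is constant. Moreover,
\begin{equation}\label{T}
\bm T_t=(-1)^m\,m!\,(m-1)!\,\sqrt{1+t^2}\,\Ob(\nu U+h)+t\,\bm Q_t\,.
\end{equation}
\end{proposition}

\begin{proof}
Along $\Xi$, put $\delta_0=-\nu\log x-h$, and $\delta_k=(\nu+kh)q_k$ for $k\geq1$. Then $\delta_k=\cO(x^{k+1})$, and \eqref{U} gives
$$\nu U+h=\sum_{k=0}^mc_k\delta_k-h\sum_{k=1}^mk\,c_kq_k\,,\qquad c_k=\frac{(-1)^{k-1}(m-k)!}{k!\,m!}\,.$$
Set $C=(-1)^m/(m!\,(m-1)!)$. By Lemma~\ref{Ob}, $\Ob(\delta_m)=0$ and
\begin{align*}
c_k\Ob(\delta_k)&=C\,\D_\Xi^{m-1-k}\,\D'\,\D^k\log\btau|_\Lambda\,,&&0\leq k\leq m-1\,,\\
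-k\,c_k\Ob(q_k)&=C\,\D_\Xi^{m-k}\,\D^k\log\btau|_\Lambda\,,&&1\leq k\leq m\,.
\end{align*}
These account for every term of $\bm T_t$ except $t\,\D_\Xi^m\log\btau|_\Lambda=t\bm Q_t$. This proves \eqref{T}.

Next, apply $R_\Xi$ to the identity \eqref{DU} for $\widehat\Delta$. By \eqref{R} and \eqref{Green}, we get $\cA=C\sqrt{1+t^2}\int_\Lambda\bm Q_t$, which is the area formula. Applying $R_D$ to the same identity for $\Delta^o$ gives
$$n\cV=\frac{(-1)^n}{m!^{\,2}}\int_{\widetilde\Sigma}\bm Q+R_\Xi(\nu U)\,.$$
By \eqref{R}, \eqref{Green} and the definition of $\Ob$,
$$R_\Xi(\nu U)=-\sqrt{1+t^2}\int_\Lambda\Ob(\nu U+h)-h\cA=-C\int_\Lambda\bm T_t\,.$$
This yields the volume formula.
\end{proof}

\subsection{Dependence on the slope}
Return to the pencil, with $y=\bmu/\btau$ isotropic, and let $\widehat\Delta$ act on all the leaves at once.

\begin{lemma}\label{leafwise}
If $f$ is smooth near $\Lambda$, or $f=\log x$, then $\widehat\Delta f$ extends smoothly to a neighborhood of $\Lambda$. Its restriction to $\Sigma\cap\{y>0\}$ is $\Delta_\gamma(f|_\Sigma)$ in the first case and $\Delta_\gamma\log y$ in the second.
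\end{lemma}

\begin{proof}
The inverse of $g^o|_{\Xi_t}/(1+t^2)$ is the smooth tensor $\Theta=r^2g^{-1}-X\otimes X$. It annihilates $\omega$, so $x\,\Theta(\ext y)=y\,\Theta(\ext x)$. Hence $\Theta(\ext x)$ is divisible by $x$, and $\Theta(\ext\log x)=\Theta(\ext\log y)$ is smooth.

In both cases, then, $Z=\Theta(\ext f)$ is a smooth vector field with $\omega(Z)=0$. It follows that $Z=aE+Z'$, where $a$ is smooth, $E=x\partial_x+y\partial_y$, and $Z'$ is smooth and tangent to the factor $\Lambda$. In the coordinates $(x,z)$ on a leaf, $E=x\partial_x$, and the area element is a constant times $x^{-n}\varrho\,\ext x\,\ext V_{g_\Lambda}$, where $\varrho=e^\psi\rho$. Thus
$$\widehat\Delta f=\varrho^{-1}\big((E-m)(\varrho a)+\dv_{g_\Lambda}(\varrho Z')\big)\,,$$
which is smooth. On $\Sigma$, Equation~\eqref{onSigma} gives $\Theta=\gamma^{-1}$ and $\varrho=\rho$. The last display is then the formula for $\dv_\gamma Z$.
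\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Existence and uniqueness follow from Lemma~\ref{step}, invariance of the anomalies from \eqref{VA}, and the integral formul\ae\ from Proposition~\ref{formula}.

Changing $u$ or $x^2g^o$ by $\cO(x^d)$ changes each $q_k$ by $\cO(x^{n+1})$. It changes $\nu U$ and $x^2g^o|_\Xi$, written in the coordinates $(x,z)$, by $\cO(x^{m+1})$. So it affects neither $\bm Q$ nor $\bm Q_t$ nor, by \eqref{T}, $\bm T_t$.

Since $\log(e^f\btau)=f+\log\btau$, the curvatures change by linear operators in $f$ that do not depend on $\btau$. Suppose $f|_\Sigma=0$. As noted after \eqref{DU}, $\bm Q$ and $\bm Q_t$ are then unchanged and $U$ changes by $\cO(x^n)$. So $\nu U$ changes by $\cO(x^{m+1})$, and $\bm T_t$ is unchanged as well.

By Lemma~\ref{leafwise}, the functions $x^m\D_\Xi^m\log\btau$ on the leaves are the restrictions of one smooth function. On $\Sigma$ this function is the corresponding one for $\gamma$, formed with $y$ in place of $x$. Lemma~\ref{Taylor} now shows that $\bm Q_t$ is a polynomial of degree at most $m$, whose coefficient of $t^m$ is the $Q$-curvature of $\gamma$. For umbilic $\Sigma$ this is the singular Yamabe $Q$-curvature, by \eqref{limit}.

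Finally,
$$\sqrt{1+t^2}\,(\nu U+h)=X(U-\log x)+\frac{Xx+y}x$$
is smooth near $\Lambda$, by \eqref{onSigma}. By Lemma~\ref{Ob} with $k=1$ and Lemmas~\ref{leafwise} and \ref{Taylor}, the first term of \eqref{T} is a polynomial of degree at most $m$. So $\bm T_t$ has degree at most $m+1$, and its coefficient of $t^{m+1}$ is that of $t\bm Q_t$. The constant terms were identified in Remark~\ref{compare}.
\end{proof}

\begin{remark}\label{codim}
Apart from making $g^o$ canonical and allowing the comparison with \cite{AGW}, condition \eqref{SY} was used only for asymptotic hyperbolicity and in Lemma~\ref{divisible}. There $\Sc^{g^o}+d(d-1)=x^2\kappa$ with $\kappa$ smooth suffices, provided $y^2\kappa$ is added to $|\IIo_\Sigma|^2_\gamma$.

Now let $\Sigma^n$ be a submanifold of any positive codimension in a conformal manifold. Its asymptotically minimal extension into the Poincar\'e metric carries an even asymptotically hyperbolic metric, whose compactification is determined modulo $\cO(x^{n+1})$ \cite[Section 3]{CGK}. Evenness implies the weaker curvature condition. Taking this metric as $g^o$ gives canonical pairs $(\bm Q,\bm T_t)$ and an anomaly polynomial for compact submanifolds with boundary in every codimension.
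\end{remark}

\section{Independence of the Coefficients}\label{Sec:indep}

\subsection{Euclidean domains}
Let $g=\ext x^2+g_{\R^n}$ and $\widetilde\Sigma=\Omega\subset\R^n$. We first prove the two identities in Theorem~\ref{sharp}(ii).

The signed distance $y_0$ to $\Lambda$ in $\R^n$, positive inside $\Omega$, is isotropic. Start the recursion \eqref{improve} from $y_0$. If $y$ is even in $x$, then so is $\cE$, by \eqref{E}. Hence the final $y$, $\rho$ and $\psi$ are even in $x$. By Lemma~\ref{iso},
$$y_0=y+(x^2+y^2)\,G_0(x,y,z)\,,$$
with $G_0$ smooth and even in $x$. Let $\kappa_1,\dots,\kappa_m$ be the principal curvatures of $\Lambda$, taken positive for a ball. Equation~\eqref{VA} in the coordinates $(x,y_0,z)$ reads
$$\cV(t)=[x^n]\int_\Lambda\int_0^{\,tx+(1+t^2)x^2G_0(x,tx,z)}\ \prod_{j=1}^m(1-\kappa_js)\,\ext s\,.$$
If $f(x,y,z)$ is even in $x$, then $[x^k]f(x,tx,z)$ has the parity of $k$ as a function of $t$. So $\cV$ has the parity of $n$, while $\cA$ and $F$ have that of $m$. At $t=i$ the terms containing $G_0$ vanish, and
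$$-iF(i)=n\cV(i)=(-1)^mi^n\int_\Lambda\kappa_1\cdots\kappa_m=(-1)^mi^n\,|S^m|\,\chi(\Omega)\,.$$
The last step is Hopf's theorem that the Gauss map of $\partial\Omega$ has degree $\chi(\Omega)$. This proves both identities.

To find the span, we study how fast $\bm B(t)$ vanishes at $t=i$. Now let $(y,z)\in\R\times\R^m$ be Cartesian coordinates, and let $\Omega=\{y>f(z)\}$ near the origin, with $f(0)=0$ and $\ext f(0)=0$. A graph $y=u(x,z)$ has
$$n(H-h)=(n-x\partial_x)\Big(\frac{u_x}W-h\Big)-x\dv_z\frac{\nabla_zu}W\,,\qquad W^2=1+u_x^2+|\nabla_zu|^2\,.$$
For $t>0$ substitute
$$\alpha=1+t^{-2}\,,\qquad s=tx\,,\qquad\xi=z/\sqrt\alpha\,,\qquad u=s+\alpha\,w(s,\xi)\,.$$
Then $W=t\sqrt\alpha\,Z$ and $n(H-h)=h\,\mathcal M_\alpha(w)$, where, with $\nabla=\nabla_\xi$,
\begin{align*}
Z^2&=1+2w_s+\alpha w_s^2+(\alpha-1)|\nabla w|^2\,,\\
\mathcal M_\alpha(w)&=(n-s\partial_s)\Big(\frac{1+\alpha w_s}Z-1\Big)+(1-\alpha)\,s\dv\frac{\nabla w}Z\,.
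\end{align*}
This equation is regular at $\alpha=0$, which corresponds to $t=i$.

Let $w$ be a complex formal power series in $(s,\xi)$ with no terms of degree less than two, and let $\alpha\neq1$. Given $w_0=w|_{s=0}$, we solve
\begin{equation}\label{beta}
\mathcal M_\alpha(w)=\beta_\alpha(w_0)\,s^n+(\text{terms of total degree}>n)\,.
\end{equation}
The linear part of $\mathcal M_\alpha$ is $(\alpha-1)\big((n-s\partial_s)w_s-s\Delta w\big)$. Proceed by induction on the total degree, and then on the power of $s$. At each stage the coefficient of a monomial $s^k\xi^I$ in $w$ enters with the factor $(\alpha-1)k(d-k)$. So \eqref{beta} determines $w$ through degree $d$, apart from the coefficient of $s^d$, and it determines the number $\beta_\alpha(w_0)$. This number is a polynomial with rational coefficients in $\alpha$, $(\alpha-1)^{-1}$ and finitely many Taylor coefficients of $w_0$.

Let $\beta_{\alpha,l}$ be the part of degree $l$ in $w_0$. The scaling $w\mapsto\lambda^{-1}w(\lambda s,\lambda\xi)$ shows that each of its monomials contains $n+l$ derivatives in all. Our hypersurface has $w_0(\xi)=f(\sqrt\alpha\,\xi)/\alpha$. Hence, at the origin,
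\begin{equation}\label{Bbeta}
\bm B(t)=t^{n+1}\sum_l\alpha^{(n-l)/2}\beta_{\alpha,l}(f)\,,\qquad t>0\,.
\end{equation}

\begin{lemma}\label{nonzero}
For $1\leq q\leq m/2$, the polynomial $\beta_{0,\,n-2q}$ is not identically zero.
\end{lemma}

\begin{proof}
We may test it on complex jets. Let $N$ be a complex symmetric nilpotent $m\times m$ matrix, and put
$$w_*=\tfrac12\big\langle N(1-sN)^{-1}\xi,\xi\big\rangle\,,$$
with the complex bilinear inner product. Then $2\partial_sw_*=\langle\nabla w_*,\nabla w_*\rangle$ and $\Delta w_*=0$. So for $\alpha=0$ we have $Z=1$ and $\mathcal M_0(w_*)=0$.

Put $\partial_*=\partial_s-\nabla w_*\cdot\nabla$. The variation of $1/Z$ in the direction $\phi$ is $-\partial_*\phi$. Thus the linearization of $\mathcal M_0$ at $w_*$ is
$$\phi\longmapsto s\,\partial_*^2\phi-n\,\partial_*\phi+s\Delta\phi\,.$$
For $v\in\mathbb C^m$, the function $\theta=\langle v,(1-sN)^{-1}\xi\rangle$ obeys $\partial_*\theta=0=\Delta\theta$. So the linearization kills $1+\theta$, and it sends $a(s)e^\theta$ to $(sa''-na'+sVa)e^\theta$, where
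$$V=\langle\nabla\theta,\nabla\theta\rangle=\sum_jV_js^j\,,\qquad V_j=(j+1)\langle N^jv,v\rangle\,.$$
Take $a=\sum_{k=0}^na_ks^k$ with
$$a_0=1\,,\qquad a_1=0\,,\qquad k(d-k)\,a_k=\sum_{j=0}^{k-2}V_j\,a_{k-2-j}\,.$$
Then $\phi=ae^\theta-1-\theta$ has no terms of degree less than two, and it solves the linearization of \eqref{beta}. Consequently the derivative of $\beta_0$ at $\frac12\langle N\xi,\xi\rangle$, in the direction $e^{\langle v,\xi\rangle}-1-\langle v,\xi\rangle$, is
$$b=\sum_{j=0}^mV_j\,a_{m-j}\,.$$
This is a polynomial in the $V_j$ with nonnegative coefficients, and the coefficient of $V_{m-2q}V_0^q$ is positive. Under scaling of $N$, the part of $b$ of degree $m-2q$ is the derivative of $\beta_{0,n-2q}$. It therefore suffices to find $N$ and $v$ with $V_j>0$ for $0\leq j<m$; the remaining $V_j$ vanish.

Identify $\mathbb C^m$ isometrically with $\mathbb C[\lambda]/(\lambda^m)$, equipped with the nondegenerate symmetric form $\langle f_1,f_2\rangle=[\lambda^{m-1}]f_1f_2$. Let $N$ be multiplication by $\lambda$, and let $v=(1-\lambda)^{-1}$. Then $\langle N^jv,v\rangle=m-j>0$ for $0\leq j<m$.
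\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}(ii)]
Let $\mathcal F$ be the span of the anomaly polynomials of Euclidean domains. It is finite dimensional, so it contains the derivative of any smooth family of its members. By \eqref{gradient}, with $\varphi$ concentrating at a point, it contains the polynomial $\bm B(t)$ at every boundary point of every domain.

Every finite jet of $f$ occurs for some domain. Replacing $f$ by its multiples shows that each summand of \eqref{Bbeta} is the restriction to $t>0$ of a polynomial in $\mathcal F$. By Lemma~\ref{nonzero}, for $1\leq q\leq m/2$ there is a real $f$ with $\beta_{0,n-2q}(f)\neq0$. The summand $t^{n+1}\alpha^q\beta_{\alpha,n-2q}(f)$ is rational in $t$, and it vanishes to order exactly $q$ at $t=i$. The anomaly polynomial of a ball does not vanish at $t=i$.

Polynomials with distinct orders of vanishing are linearly independent. So $\dim\mathcal F\geq\lfloor m/2\rfloor+1=\lfloor d/2\rfloor$. This is the dimension allowed by degree and parity.
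\end{proof}

\subsection{General embeddings}

\begin{proof}[Proof of Theorem~\ref{sharp}(i)]
Let $d=3$. A flat disc has $F=2\pi t$ by part (ii). By \cite[Theorem 1.7]{AGW}, $F_0=\int_\Lambda\IIo_\Sigma(\hat m,\hat m)$, where $\hat m$ is the unit normal of $\Lambda\subset\Sigma$. This is nonzero for a band between two circles on a round cylinder in $\R^3$. So these two polynomials span.

Let $d\geq4$. Take $M=\R^2\times(\R/\mathbb Z)^m$ and $\widetilde\Sigma=\{x=0,\ 0\leq y\leq1\}$. For functions $a,b,c$ of $(x,y)$ with $a,b=\cO(x^2)$, and for $\eta\geq0$, put
$$g_\eta=e^{2\eta a}(\ext x^2+\ext y^2)+e^{2\eta b/m}\Big(e^{2\sqrt\eta\,c}\ext z_1^2+e^{-2\sqrt\eta\,c}\ext z_2^2+\sum_{j\geq3}\ext z_j^2\Big)\,.$$
For torus invariant data, the singular Yamabe and mean curvature equations depend smoothly on $\eta$. With $\Delta$ and $\nabla$ those of the flat $(x,y)$-plane,
\begin{gather*}
\Sc^{g_\eta/x^2}+n(n+1)=2\eta\,x^2\big(\mathcal L(a,b)-|\nabla c|^2\big)+\cO(\eta^2)\,,\\
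\mathcal L(a,b):=x^{-2}\big(n(n+1)a+nxb_x\big)-\Delta(a+b)\,.
\end{gather*}
Call $(a,b)$ \emph{admissible} if $\mathcal L(a,b)=|\nabla c|^2+\cO(x^m)$ for some $c$. For such data $x$ solves \eqref{SY} to first order in $\eta$. The recursion that solves \eqref{SY} then gives a unit defining function $x(1+\cO(\eta^2))$.

At $\eta=0$ the hypersurface $\Xi_t$ consists of the planes $y=tx$ and $y=1-tx$. By Lemma~\ref{variation}, their displacement does not contribute to $\dot F:=\partial_\eta F|_{\eta=0}$. The area and volume elements vary at the rates $P=a+b$ and $S=2a+b$. Hence
\begin{equation}\label{Fdot}
-\dot F=(1+t^2)\,[x^m]\big(P(x,tx)+P(x,1-tx)\big)+nt\,[x^n]\int_{tx}^{1-tx}S\,\ext y\,.
\end{equation}
For admissible pairs, this polynomial lies in the span of the anomaly polynomials.

Every pair $(a,b)=\cO(x^2)$ is a difference of two admissible pairs. Indeed, put $c_\pm=\frac12\big(\int_0^x\mathcal L(a,b)\,\ext x\pm x\big)$, so that
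$$\mathcal L(a,b)=|\nabla c_+|^2-|\nabla c_-|^2\,.$$
Since $\mathcal L(0,x^kf(y))=k(d-k)x^{k-2}f+\cO(x^k)$, there is $b_-=\cO(x^2)$ with $\mathcal L(0,b_-)=|\nabla c_-|^2+\cO(x^m)$. Then $(a,b+b_-)$ and $(0,b_-)$ are both admissible.

By linearity, the span contains the right hand side of \eqref{Fdot} for all $P,S=\cO(x^2)$. The choice $P=x^m$, $S=0$ gives $2(1+t^2)$. For $0\leq k\leq m-1$, take $P=0$ and $S=x^{n-k}\vartheta'(y)$, where $\vartheta=y^k$ near $y=0$ and $\vartheta=0$ near $y=1$. This gives $-nt^{k+1}$. Since $m\geq2$, these polynomials span all those of degree at most $m$.
\end{proof}

\section{Examples}\label{Sec:ex}

In low dimensions the whole family is fixed by anomalies that are already known.

\subsection{Three bulk dimensions}
Here $F$ is linear. From \cite[Theorems 1.6 and 1.7]{AGW} and \eqref{generate},
$$\cV(t)=\pi\chi(\widetilde\Sigma)-\frac14\int_{\widetilde\Sigma}|\IIo_\Sigma|^2-\frac t2\int_\Lambda\IIo_\Sigma(\hat m,\hat m)\,,$$
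where $\hat m$ is the unit normal of $\Lambda\subset\Sigma$.

\subsection{Four bulk dimensions}
For $\Omega\subset\R^3$, the polynomial $F$ is even and of degree at most two. It is fixed by $F(i)=2\pi\chi(\Lambda)$ and the Graham--Witten anomaly $F(0)$, given in \cite[Theorem 1.7]{AGW}:
$$F(t)=\pi\chi(\Lambda)\,(1-t^2)+\frac{1+t^2}4\int_\Lambda|\IIo_\Lambda|^2\,.$$
Thus $-F_2=\pi\chi(\Lambda)-\frac14\int_\Lambda|\IIo_\Lambda|^2$. This is the singular Yamabe anomaly of \cite{G,GWvol}, as Theorem~\ref{poly} requires.

\subsection{Five bulk dimensions}
For $\Omega\subset\R^4$, the polynomial $F$ is odd and of degree at most three. By \cite[Theorem 1.6]{AGW}, the singular Yamabe anomaly of $\Lambda$ is $\frac23\int_\Lambda\tr\IIo_\Lambda^{\,3}$, where the second fundamental form is the derivative of the inward normal. Together with $F(i)=-2\pi^2i\,\chi(\Omega)$, this gives
$$F(t)=-2\pi^2\chi(\Omega)\,t-\frac{t(1+t^2)}3\int_\Lambda\tr\IIo_\Lambda^{\,3}\,.$$
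In particular, $\cV(0)=-\frac{\pi^2}2\chi(\Omega)-\frac1{12}\int_\Lambda\tr\IIo_\Lambda^{\,3}$.

By \eqref{Fprime}, the anomaly of the gravitational action in \cite{MCG} is a multiple of $F'$. Their tension parameter $\rho$ obeys $t^2=\sinh^2\rho$. For $d=4$ we find $F'=-\frac t2\int_\Lambda(\Sc^{g_\Lambda}-|\IIo_\Lambda|^2)$. For $d=5$, the coefficient of $\int_\Lambda\tr\IIo_\Lambda^{\,3}$ in $F'$ is $-\frac12(\cosh2\rho-\frac13)$. Up to normalization and orientation, these agree with \cite[Equations (17) and (18)]{MCG}.

\end{document}
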